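\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\gn}{g}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\let\leq\leqslant
\let\geq\geqslant

\title{On the number of guards in good galleries with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact connected set $X\subseteq\R^2$ is an \emph{$\varepsilon$-good gallery} if each of its points sees at least an $\varepsilon$-fraction of its area.
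Let $\gn(r,h)$ be the largest number of guards needed in a $(1/r)$-good gallery with at most $h$ holes.
The problem of bounding this function was raised by Kavraki, Latombe, Motwani, and Raghavan, and Valtr proved in 1998 that $\gn(r,h)=O(r\log r\log(h+2))$.

We determine the order of magnitude of $\gn(r,h)$ for all sufficiently large $r$ and all $h\geq r\log^2r$: it is $\Theta(r\log h)$.
The upper bound, $\gn(r,h)=O(r\log(r+h))$, holds for all $r\geq2$ and $h\geq0$.
For the lower bound, we construct, for large $r$ and every $n\geq r$, a $(1/r)$-good polygon with holes that has at most $n$ vertices and needs $\Omega(\min\{\sqrt{rn},r\log n\})$ guards.
The construction rests on the fact that, with constant probability, a suitable random set of $\log N$ real numbers has a homothetic copy that misses a given small union of intervals of length $1/N$.
\end{abstract}

\maketitle

\section{Introduction}

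A \emph{gallery} is a compact connected set $X\subseteq\R^2$ whose Lebesgue measure $\lambda(X)$ is positive.
The bounded components of $\R^2\setminus X$ are the \emph{holes} of~$X$.
A point $p\in X$ \emph{sees} a point $q$ if $X$ contains the closed segment $\overline{pq}$.
The points seen by $p$ form a closed set $\Vis(p,X)$.
A set $G\subseteq X$ \emph{guards} $X$ if it meets $\Vis(p,X)$ for every $p\in X$, and the least size of such a set is the \emph{guard number} $\gn(X)$.
Thus the guards may stand anywhere in the gallery.

A gallery $X$ is \emph{$\varepsilon$-good} if $\lambda(\Vis(p,X))\geq\varepsilon\lambda(X)$ for every $p\in X$.
For a real $r\geq2$ and an integer $h\geq0$, we put
\[
\gn(r,h):=\sup\{\gn(X)\colon X\text{ is a $(1/r)$-good gallery with at most $h$ holes}\}.
\]
Our subject is the growth of this function of two variables.

\subsection{Previous results}

Good galleries were introduced by Kavraki, Latombe, Motwani, and Raghavan \cite{KLMR98} in their analysis of randomized motion planning, where a random sample of the free space is required to guard it.
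They conjectured that the guard number of an $\varepsilon$-good gallery is bounded by a polynomial in $1/\varepsilon$ and the number of holes.
Kalai and Matou\v{s}ek \cite{KM97} proved $\gn(r,0)=O(r\log r)$ by bounding the VC-dimension of visibility regions, and they showed that no bound independent of $h$ exists.
Valtr then proved the planar conjecture in the following form.

\begin{theorem}[\cite{Val98}]
\label{thm:valtr}
For $r\geq2$ and $h\geq0$, we have $\gn(r,h)=O(r\log r\log(h+2))$.
\end{theorem}

For a suitable fixed $r$, the logarithmic dependence on $h$ is the correct one, and in $\R^3$ the conjecture is false; see \cite{Val98,Val99}.
We know of no later published improvement of Theorem~\ref{thm:valtr}.
For simple polygons in which visibility is measured on the boundary instead of by area, Kirkpatrick \cite{Kir00} and King and Kirkpatrick \cite{KK11} obtained the bound $O(r\log\log r)$.

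A set that guards a $(1/r)$-good gallery is a $(1/r)$-net for the visibility regions.
Lower bounds of order $r\log r$ for such nets are known for abstract set systems \cite{KPW92} and for some geometric ones \cite{PT13}.
These constructions choose the underlying measure freely.
In our problem it has to be the area, and every point of the gallery has to see a large set.

\subsection{Terminology and notation}

Logarithms are to base~$2$.
A \emph{polygon} is a gallery bounded by finitely many disjoint simple closed polygonal curves, so it may have holes.
The coordinates of a point $p\in\R^2$ are $x(p)$ and $y(p)$.
We write $\lambda$ for the Lebesgue measure on the line as well, and $\|\cdot\|$ for the norm of $L^2(\R)$.
Functions defined on an interval are extended by zero.

A \emph{dyadic interval of level} $s$ is an interval $[i2^{-s},(i+1)2^{-s})$ with integers $s\geq0$ and $0\leq i<2^s$.
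A \emph{trace} of a family $\mathcal F$ on a set $Z$ is a set $F\cap Z$ with $F\in\mathcal F$.
The \emph{VC-dimension} of $\mathcal F$ is the largest size of a set all of whose subsets are traces.

\subsection{Results}

A comb with about $r$ teeth shows that $\gn(r,0)=\Omega(r)$.
More generally, one can join about $r$ galleries of equal area, each of which is $\Omega(1)$-good, has $h/r$ holes, and needs $\Omega(\log(h/r))$ guards.
This leads to a lower bound of order $r\log(h/r)$ for $h\geq2r$.
For $h=r\log^2r$, say, it leaves $\gn(r,h)$ between the orders $r\log\log r$ and $r\log^2r$.
We show that neither of them is correct.

First, the product of logarithms in Theorem~\ref{thm:valtr} can be replaced by their sum.

\begin{theorem}
\label{thm:upper}
Let $r\geq2$, and let $X$ be a $(1/r)$-good gallery with at most $h$ holes.
Then $\lceil1000\,r\log(r+h)\rceil$ independent uniformly random points of $X$ guard $X$ with probability at least $1/2$.
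\end{theorem}

Most of the paper is devoted to the lower bound.

\begin{theorem}
\label{thm:lower}
There are constants $c>0$ and $r_0$ such that, whenever $n\geq r\geq r_0$, some $(1/r)$-good polygon $P$ with at most $n$ vertices satisfies
\[
\gn(P)\geq c\min\bigl\{\sqrt{rn},\ r\log n\bigr\}.
\]
\end{theorem}

A polygon has fewer holes than vertices, so we may apply Theorem~\ref{thm:lower} with $n=h$.
If $r$ is large and $h\geq r\log^2r$, then $h/\log^2h\geq r/4$, that is, $\sqrt{rh}\geq\frac12r\log h$.
Hence the two theorems match.

\begin{corollary}
\label{cor:tight}
For all sufficiently large $r$ and all $h\geq r\log^2r$, we have
\[
\gn(r,h)=\Theta(r\log h),
\]
with absolute implied constants.
Likewise, for $n\geq r\log^2r$, the largest guard number of a $(1/r)$-good polygon with at most $n$ vertices is $\Theta(r\log n)$.
\end{corollary}

In this range, then, the best placement of guards saves only a constant factor over random sampling in the worst case.
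We do not determine the order of $\gn(r,h)$ for smaller $h$, and in particular not for simply connected galleries.
There the upper and lower bounds now differ by a factor of $O(\log r)$.

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower} and Section~\ref{sec:upper} the proof of Theorem~\ref{thm:upper}.
The remaining cases are discussed in Section~\ref{sec:open}.

\section{Good polygons that need many guards}
\label{sec:lower}

Here we prove Theorem~\ref{thm:lower}, beginning with an informal description.

The polygon is a rectangular room with many tiny pits in its floor.
In front of each pit there is a screen, made of holes, with $k$ narrow slits.
A point of the pit sees $k$ thin beams crossing the room, each of angle about $1/N$, so the polygon is $\Omega(k/N)$-good.
Using small holes to cut the view from a niche into prescribed pieces is an idea from the earlier examples \cite{KM97,Val99}.

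Seen from a typical pit, a set of guards is just a set of directions.
A point of the pit is unguarded if its $k$ beams miss all these directions, which we shall arrange against any set of at most a small constant times $N$ guards.
If each pit were used for a single viewpoint, it would succeed with probability exponentially small in~$k$.
We would then need exponentially many pits per guard, and we would get only the bound $r\log(h/r)$.
We therefore let the viewpoint move within its pit.
The directions of its beams run through a two-parameter family of homothetic copies of the set of slits.
For random slits and $k\leq\log N$, one of these copies turns out to succeed with \emph{constant} probability.
So $O(N)$ pits are enough, and with $N$ of order $rk$ the polygon has $O(rk^2)$ vertices.

We now make this precise.
Let $N=2^L$, where $L$ is a positive integer.
The dyadic intervals of level $L$ are called \emph{cells}.
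A set $A\subseteq[0,1)$ is \emph{small} if it is a union of cells and $\lambda(A)\leq1/800$.
For a positive integer $k\leq N$, a \emph{$k$-pattern} is a set of $k$ points of $[0,1]$ with pairwise distances at least $1/N$.
A set $T\subseteq[0,1]$ \emph{avoids} $A$ if
\[
a+bT\subseteq[0,1)\setminus A\qquad\text{for some }a\in[0,1)\text{ and }b\in[\tfrac14,\tfrac12].
\]
The geometric part of the argument is the following lemma, proved in Section~\ref{ssec:polygon}.

\begin{lemma}
\label{lem:polygon}
Let $T_1,\dots,T_M$ be $k$-patterns such that every small set is avoided by $T_j$ for more than $N$ indices~$j$.
Then there is a $\frac{k}{10^4N}$-good polygon $P$ with at most $14Mk$ vertices and with $\gn(P)>N/2400$.
\end{lemma}

The probabilistic part is proved in Section~\ref{ssec:patterns}.

\begin{lemma}
\label{lem:patterns}
There are absolute constants $\beta>0$ and $L_0$ with the following property.
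If $L\geq L_0$ and $1\leq k\leq L$, then there is a probability distribution on $k$-patterns under which each fixed small set is avoided with probability at least~$\beta$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:lower}}

Suppose that a random $k$-pattern avoids each fixed small set with probability at least $\gamma>0$.
Take $M=\lceil8N/\gamma\rceil$ independent copies.
The expected number of them that avoid a given small set is at least $8N$.
By the Chernoff bound, this number is at most $4N$ with probability at most $e^{-N}$.
There are at most $2^N$ small sets, so some outcome satisfies the hypothesis of Lemma~\ref{lem:polygon}.

If $L\geq L_0$ and $k\leq L$, then Lemma~\ref{lem:patterns} lets us take $\gamma=\beta$.
For any $k\leq N/4$, we can take $\gamma=2^{-k}$.
Indeed, let $T$ be a uniformly random $k$-element subset of $\{0,\frac1N,\dots,\frac{N-1}N\}$, and let $A$ be small.
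At most $N/400$ of these $N$ numbers $t$ satisfy $t/2\in A$.
Hence $\frac12T$ misses $A$ with probability at least $(1-\frac1{400}-\frac kN)^k\geq2^{-k}$.

Now let $r\geq r_1$, where $r_1$ is a large constant, and let $k$ be any positive integer.
Choose $N=2^L$ with
\[
\frac{rk}{2\cdot10^4}<N\leq\frac{rk}{10^4}.
\]
Since $r_1$ is large, we have $k\leq N/4$ and $L\geq\frac12\log r\geq L_0$.
By Lemma~\ref{lem:polygon}, there is a $(1/r)$-good polygon with guard number greater than $rk/(5\cdot10^7)$, and we can achieve either of the following bounds on its number of vertices:
\begin{enumerate}
\item at most $112\,k2^kN\leq r4^k$;
\item at most $Crk^2$ for an absolute constant $C\geq1$, provided that $k\leq\frac12\log r$.
\end{enumerate}

Put $r_0:=Cr_1$, and let $n\geq r\geq r_0$.
If $n\geq r^2$, we use (1) with $k=\lfloor\frac14\log n\rfloor$.
If $Cr\leq n<r^2$, we use (2) with
\[
k=\Bigl\lfloor\min\Bigl\{\sqrt{n/(Cr)},\ \tfrac14\log n\Bigr\}\Bigr\rfloor.
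\]
If $r\leq n<Cr$, we use (2) with $k=1$ and with $r/C$ in place of $r$; a $(C/r)$-good polygon is also $(1/r)$-good.
In each case the polygon has at most $n$ vertices and guard number $\Omega(\min\{\sqrt{rn},r\log n\})$.
\qed

\subsection{Proof of Lemma \ref{lem:polygon}}
\label{ssec:polygon}

We first describe the pit and the screen belonging to one $k$-pattern $T$, in \emph{local coordinates}.
Consider the parallelogram
\[
K:=\{(x,y)\colon-4\leq x\leq0,\ x+\tfrac12\leq y\leq x+\tfrac32\}.
\]
The \emph{pit} is the quadrilateral $K\cap\{y\leq0\}$, and its \emph{mouth} is the side $[-\frac32,-\frac12]\times\{0\}$.
Let
\[
F_0:=\bigl\{1+\tfrac{t+\theta}{10}\colon t\in T,\ 0\leq\theta\leq\tfrac1N\bigr\},
\qquad
F:=F_0\cup(-\infty,\tfrac14]\cup[5,\infty).
\]
Then $F_0\subseteq[1,\frac65]$ and $\lambda(F_0)=k/(10N)$.
The points of $\{0\}\times F_0$ are the \emph{slit points}; they lie in~$K$.
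The \emph{screen} is the open set
\[
\{(x,y)\colon0<x<\tfrac13\dist(y,F)\}.
\]
It consists of at most $k+1$ triangles with disjoint closures, and it is disjoint from~$K$.
Both $K$ and the screen lie in the square $[-5,5]^2$.

Let $\xi_j:=(100N)^{-j}$ for $j=1,\dots,M$.
We place the pit and the screen of $T_j$ in the plane by the map $q\mapsto(\xi_j,0)+\frac{\xi_j}{100}q$, which preserves slopes.
The images $S_j$ of $[-5,5]^2$ are pairwise disjoint squares in $(0,\frac12)\times(-\frac12,\frac12)$.
Let $P$ be obtained from the \emph{room} $[-3,3]\times[0,2]$ by adding the $M$ pits and removing the $M$ screens.
This is a polygon of area at most $13$ with at most $4+4M+3M(k+1)\leq14Mk$ vertices.

\begin{claim}
\label{claim:good}
\itshape
Every point of $P$ sees area at least $k/(720N)$.
\end{claim}

Call a ray \emph{steep} if it points upwards and the absolute value of its slope lies in $[\frac12,3]$.
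We use two observations.
First, if a steep ray from a point $q$ with $y(q)\geq0$ meets $S_j$, then it rises by at most $0.05\xi_j$ before doing so.
Hence $|x(q)-\xi_j|\leq0.15\xi_j$.
For a given $q$, this holds for at most one index~$j$.
Second, the function $\dist(\cdot,F)$ is $1$-Lipschitz.
So, in local coordinates, a steep ray going to the right from a point with $x\geq\frac13\dist(y,F)$ misses the screen.
A ray going to the left from a point with $x\leq0$ misses it too.

Let $q\in P$ lie in the room.
If $y(q)\geq1$ or $|x(q)|\geq1$, then $q$ lies in a rectangle of area at least $4$ contained in~$P$.
Otherwise, by the two observations, either all steep rays from $q$ to the right or all steep rays from $q$ to the left miss every screen.
Their initial parts of horizontal length $\frac13$ stay in the room and fill a triangle of area $\frac1{18}\cdot\frac52>k/(720N)$.

Now let $q$ lie in a pit, with local coordinates $(-d,y)$.
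Then $\frac12\leq d\leq4$, and $q$ sees every slit point $(0,z)$ because $K$ is convex.
We have
\[
\max\{1,d-\tfrac12\}\leq z-y\leq d+\tfrac7{10},
\]
so the ray from $q$ through $(0,z)$ is steep.
By the two observations, applied at the slit point, it misses every screen.
The slopes of these rays form a set of measure $\lambda(F_0)/d\geq k/(40N)$.
In the original coordinates, their initial parts of horizontal length $\frac13$ lie in $P$ and cover area at least $\frac1{18}\cdot\frac k{40N}$.
This proves Claim~\ref{claim:good}.
As $720\cdot13<10^4$, the polygon $P$ is $\frac k{10^4N}$-good.

\medskip
For $a\in[0,1)$ and $b\in[\frac14,\frac12]$, let $p_j(a,b)$ be the point whose $j$th local coordinates are
\[
\bigl(-d,\ 1-d(1+\tfrac a{10})\bigr),\qquad\text{where }d:=1/b\in[2,4].
\]
Its second local coordinate lies in $[\frac12-d,1-d]$, so it belongs to the $j$th pit.

\begin{claim}
\label{claim:view}
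\itshape
Suppose that $p=p_j(a,b)$ sees~$q$.
Then $x(q)\geq\xi_j/2$.
If $q\notin S_j$, then the slope of $\overline{pq}$ equals $1+\frac1{10}(a+bt+b\theta)$ for some $t\in T_j$ and $\theta\in[0,\frac1N]$.
\end{claim}

If $q$ lies in the $j$th pit, there is nothing to prove.
Otherwise $\overline{pq}$ passes through a point of the mouth, with local coordinates $(-u,0)$, where $\frac12\leq u\leq\frac32$.
The segment thus runs to the right from $p$, which gives the first assertion.
Its slope lies between
\[
\frac{d-1}{d-1/2}\geq\frac23\qquad\text{and}\qquad\frac{d-1/2}{d-3/2}\leq3.
\]
Its supporting line therefore crosses the local $y$-axis at a height $z\in[\frac13,\frac92]$.
If $q\notin S_j$, then the segment continues beyond $(0,z)$ without entering the screen, so $z\in F_0$.
Writing $z=1+(t+\theta)/10$ gives the stated slope and proves Claim~\ref{claim:view}.

\medskip
Finally, let $G\subseteq P$ with $|G|\leq N/2400$.
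For $q\in G$ with $x(q)>0$, put
\[
v(q):=10\Bigl(\frac{y(q)}{x(q)}-1\Bigr).
\]
Let $A$ be the union of the cells that meet one of the intervals $[v(q)-\frac1N,v(q)+\frac1N]$.
Each $q$ contributes at most three cells, so $A$ is small.

The intervals $[\xi_j/2,40N\xi_j]$ are pairwise disjoint, and more than $N>|G|$ of the patterns avoid~$A$.
So we can choose $j$ such that $T_j$ avoids $A$ and no $q\in G$ has $x(q)\in[\xi_j/2,40N\xi_j]$.
Take $a\in[0,1)$ and $b\in[\frac14,\frac12]$ with $a+bT_j\subseteq[0,1)\setminus A$, and let $p:=p_j(a,b)$.

Suppose that $p$ sees some $q\in G$.
By Claim~\ref{claim:view} and the choice of $j$, we have $x(q)>40N\xi_j$.
In particular $q\notin S_j$, and the slope of $\overline{pq}$ is $\sigma=1+\frac1{10}(a+bt+b\theta)\in[1,\frac65]$, with $t$ and $\theta$ as in the claim.
Since
\[
|y(q)-\sigma x(q)|=|y(p)-\sigma x(p)|\leq2\xi_j,
\]
we get
\[
|v(q)-(a+bt)|\leq\frac{20\xi_j}{x(q)}+b\theta\leq\frac1N.
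\]
Thus $a+bt\in A$, a contradiction.
Hence $G$ does not guard~$P$.
\qed

\subsection{Proof of Lemma \ref{lem:patterns}}
\label{ssec:patterns}

The pattern will consist of $k$ independent uniform points from an interval of random length.
We count its copies that miss $A$ by the second moment method.
Two copies can be strongly correlated if the density of $A$ fluctuates at scales close to their length.
The random length serves to find a scale, and a place, where it does not.

Let $f$ be the indicator function of a finite union of dyadic intervals.
Let $f_i$ be obtained by averaging $f$ over each dyadic interval of level $i$, and put $\Delta_i:=f_i-f_{i-1}$ for $i\geq1$.
The functions $f_0,\Delta_1,\Delta_2,\dotsc$ are pairwise orthogonal, and only finitely many of them are nonzero.
For $\eta>0$, a dyadic interval $I$ of level $s$ is \emph{$\eta$-smooth} if
\[
\sum_{i=s+1}^{s+j}\int_I\Delta_i^2\leq\eta j\lambda(I)\qquad\text{for every }j\geq1,
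\]
and \emph{$\eta$-rough} otherwise.
A stopping-time argument of the usual kind shows that rough intervals are rare.

\begin{lemma}
\label{lem:rough}
The sum of the lengths of the $\eta$-rough intervals, over all levels, is at most $\|f\|^2/\eta$.
\end{lemma}

\begin{proof}
For a dyadic interval $J$ of level $i$, put $e(J):=\int_J\Delta_{i+1}^2$.
By orthogonality, $\sum_Je(J)\leq\|f\|^2$.
For each rough interval $I$, of level $s$, fix $j$ violating the definition of smoothness.
Let $\mathcal B(I)$ be the family of dyadic subintervals of $I$ of levels $s,\dots,s+j-1$.
Then
\begin{equation}
\label{eq:block}
\sum_{J\in\mathcal B(I)}e(J)>\eta j\lambda(I)=\eta\sum_{J\in\mathcal B(I)}\lambda(J).
\end{equation}
Go through the finitely many rough intervals in order of nondecreasing level.
Select an interval unless it belongs to $\mathcal B(I)$ for some previously selected~$I$.
The families of the selected intervals contain all rough intervals.
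They are also pairwise disjoint: if $\mathcal B(I)\cap\mathcal B(I')\neq\emptyset$ and the level of $I'$ is at least that of $I$, then $I'\in\mathcal B(I)$.
It remains to sum \eqref{eq:block} over the selected intervals.
\end{proof}

The next estimate is a form of the classical Plancherel formula for the Radon transform.
This is where we use both degrees of freedom of the viewpoint.

\begin{lemma}
\label{lem:radon}
For every $i\geq1$ and every real $\varphi\in L^2([0,1])$,
\[
\int_{\R^2}\Bigl(\int_0^1\Delta_i(a+bt)\varphi(t)\,dt\Bigr)^2da\,db\leq2\pi\,2^{-i}\|\Delta_i\|^2\|\varphi\|^2.
\]
\end{lemma}

\begin{proof}
Let $H(u):=\int_0^u\Delta_i$.
On each dyadic interval of level $i-1$, the function $\Delta_i$ takes opposite constant values on the two halves.
Hence $|H|\leq2^{-i}|\Delta_i|$ pointwise.

We use the Fourier transform $\widehat\psi(\omega)=\int\psi(u)e^{-2\pi\mathrm{i}u\omega}\,du$.
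For fixed $b$, the inner integral in the statement, as a function of $a$, has transform $\widehat{\Delta_i}(\omega)\widehat\varphi(-b\omega)$.
Moreover, $\int_\R|\widehat\varphi(-b\omega)|^2db=\|\varphi\|^2/|\omega|$ for $\omega\neq0$.
By Plancherel's theorem and the Cauchy--Schwarz inequality, the left-hand side equals
\[
\|\varphi\|^2\int_\R\frac{|\widehat{\Delta_i}(\omega)|^2}{|\omega|}\,d\omega
=2\pi\|\varphi\|^2\int_\R|\widehat{\Delta_i}|\,|\widehat H|
\leq2\pi\|\varphi\|^2\|\Delta_i\|\,\|H\|.
\]
The lemma follows from $\|H\|\leq2^{-i}\|\Delta_i\|$.
\end{proof}

\begin{lemma}
\label{lem:moment}
There is an absolute constant $\beta_0>0$ with the following property.
Suppose that $\int f\leq\frac18$, that $[0,1)$ is $\eta$-smooth, and that $k\eta\leq\frac1{100}$.
Let $t_1,\dots,t_k$ be independent and uniform in $[0,1]$.
Then, with probability at least $\beta_0$, there is $(a,b)\in[0,\frac12)\times[\frac14,\frac12]$ such that $f(a+bt_i)=0$ for all~$i$.
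\end{lemma}

\begin{proof}
Identify $(a,b)$ with the map $\ell(t)=a+bt$ from $[0,1]$ to $[0,1)$.
Let $\ell$ and $\ell'$ be independent and uniform in the rectangle $[0,\frac12)\times[\frac14,\frac12]$, which has area~$\frac18$.
Since $b\geq\frac14$, we have $\|\psi\circ\ell\|^2\leq4\|\psi\|^2$ for every $\psi\in L^2([0,1))$, and
\[
m(\ell):=\int_0^1f(\ell(t))\,dt\leq\frac12.
\]
For functions on $[0,1]$, write $\Cov(\psi,\varphi):=\int\psi\varphi-\int\psi\int\varphi$.
We need a tail bound for the random variable
\[
W:=\Cov(f\circ\ell,f\circ\ell').
\]

Put $W_j:=\Cov(f_j\circ\ell,f_j\circ\ell')$, so that $W_j=W$ for large~$j$.
Smoothness says that $\|f_j-f_0\|^2\leq\eta j$.
As $f_0$ is constant on $[0,1)$, the variance of $f_j\circ\ell$ on $[0,1]$ is at most $4\eta j$, for every~$\ell$.
Consequently, we always have
\begin{equation}
\label{eq:low}
W_j\leq4\eta j.
\end{equation}
Next,
\[
W_i-W_{i-1}=\Cov(\Delta_i\circ\ell,f_i\circ\ell')+\Cov(f_{i-1}\circ\ell,\Delta_i\circ\ell').
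\]
Fix $\ell'$, and apply Lemma~\ref{lem:radon} with $\varphi$ equal to $f_i\circ\ell'$ minus its mean.
We have $\|\varphi\|^2\leq4\eta i$ and $\|\Delta_i\|^2\leq\eta i$.
So the mean square over $\ell$ of the first covariance is at most
\[
8\cdot2\pi\,2^{-i}\cdot\eta i\cdot4\eta i\leq\bigl(15\,\eta i2^{-i/2}\bigr)^2.
\]
The second covariance is bounded in the same way, with $\ell$ and $\ell'$ exchanged.
The triangle inequality in $L^2$ gives
\[
\bigl(\E(W-W_j)^2\bigr)^{1/2}\leq30\eta\sum_{i>j}i2^{-i/2}\leq C_1\eta2^{-j/4}
\]
for an absolute constant~$C_1$.
By \eqref{eq:low} and Markov's inequality, for every $j\geq1$,
\begin{equation}
\label{eq:tail}
\Pr[W>5\eta j]\leq\Pr[W-W_j>\eta]\leq C_1^22^{-j/2}.
\end{equation}

Now consider the following nonnegative function of $t_1,\dots,t_k$:
\[
U:=\E_\ell\prod_{i=1}^k\frac{1-f(\ell(t_i))}{1-m(\ell)}.
\]
If $U>0$, then the required pair $(a,b)$ exists.
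By the independence of the $t_i$, we have $\E U=1$ and
\[
\E U^2=\E_{\ell,\ell'}\Bigl(1+\frac W{(1-m(\ell))(1-m(\ell'))}\Bigr)^k\leq\E_{\ell,\ell'}\exp\bigl(4k\max\{W,0\}\bigr).
\]
Here the base of the $k$th power is nonnegative, being the integral of a nonnegative function.
We split the last expectation into the events $W\leq5\eta$ and $5\eta j<W\leq5\eta(j+1)$ for $j\geq1$.
Using \eqref{eq:tail} and $20k\eta\leq\frac15$, we obtain
\[
\E U^2\leq e^{1/5}+C_1^2\sum_{j\geq1}2^{-j/2}e^{(j+1)/5}=:C_2.
\]
The series converges because $e^{1/5}<\sqrt2$.
Thus $\Pr[U>0]\geq(\E U)^2/\E U^2\geq1/C_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:patterns}]
Choose $s$ uniformly from $\{0,\dots,\lceil L/2\rceil-1\}$ and $t_1,\dots,t_k$ uniformly from $[0,1]$, all independently.
Let $T:=\{2^{-s}t_1,\dots,2^{-s}t_k\}$.
The probability that $T$ is not a $k$-pattern is at most $k^22^{-L/2}\leq L^22^{-L/2}$.
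We choose $L_0$ so that this is at most $\beta_0/4$ for $L\geq L_0$.

Let $A$ be a small set, let $f$ be its indicator function, and put $\eta:=1/(100L)$.
Call a level \emph{useful} if it has an $\eta$-smooth interval $I$ with $\lambda(A\cap I)\leq\lambda(I)/8$.
On each level, the intervals violating the last inequality have total length at most $8\lambda(A)<\frac12$.
So, on a level that is not useful, the rough intervals have total length at least~$\frac12$.
By Lemma~\ref{lem:rough}, there are at most $2\lambda(A)/\eta\leq L/4$ such levels.
Hence $s$ is useful with probability at least~$\frac12$.

Fix a useful $s$ and a corresponding interval $I=[u,u+2^{-s})$.
The function $w\mapsto f(u+2^{-s}w)$ on $[0,1)$ satisfies the hypotheses of Lemma~\ref{lem:moment}.
Thus, with probability at least $\beta_0$, there is $(a,b)\in[0,\frac12)\times[\frac14,\frac12]$ with $(u+2^{-s}a)+bT\subseteq I\setminus A$.

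Altogether, with probability at least $\beta_0/2-\beta_0/4$, the set $T$ is a $k$-pattern and avoids~$A$.
The distribution of $T$ conditioned on being a $k$-pattern does not depend on $A$, and it has the required property with $\beta:=\beta_0/4$.
\end{proof}

\section{Guarding by random points}
\label{sec:upper}

Holes raise the VC-dimension of the visibility regions to order $\log h$, and the $\varepsilon$-net theorem multiplies this by $r\log r$.
To prove Theorem~\ref{thm:upper}, we count the traces directly.
We shall see that the holes increase their number only by a polynomial factor.

We need two known results.
The first is due to Kalai and Matou\v{s}ek \cite{KM97}, with the constant obtained by Valtr \cite{Val98}.
For simple polygons, Aiger and Har-Peled \cite{AH26} have recently shown that the optimal constant is~$6$.

\begin{theorem}[\cite{KM97,Val98}]
\label{thm:vc}
If $Y\subseteq\R^2$ is compact and simply connected, then the family $\{\Vis(p,Y)\colon p\in Y\}$ has VC-dimension at most~$23$.
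\end{theorem}

By the Sauer--Shelah lemma, this family has at most $(m+1)^{23}$ traces on any set of at most $m$ points.
The second result is the double sampling estimate behind the $\varepsilon$-net theorem.

\begin{theorem}[\cite{HW87}; see also \cite{BEHW89}]
\label{thm:sampling}
Let $\mathcal F$ be a finite family of events of probability at least $1/r$, and let $m\geq8r$.
Suppose that $\mathcal F$ has at most $\Pi$ traces on every set of at most $2m$ points.
Then the probability that some member of $\mathcal F$ contains none of $m$ independent random points is at most $2\Pi\cdot2^{-m/(2r)}$.
\end{theorem}

\begin{lemma}
\label{lem:traces}
Let $X$ be a gallery with at most $h$ holes, and let $Z\subseteq X$ with $|Z|=m\geq1$.
Then the family $\{\Vis(p,X)\colon p\in X\}$ has at most $(h+1)^2(m+1)^{26}$ traces on~$Z$.
\end{lemma}

\begin{proof}
The points $p\in Z$ give at most $m$ traces.
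Choose a finite set $Q\subseteq X\setminus Z$ whose points give all the remaining traces.
In each hole, choose a point $w$ that lies on no line through two points of $Q\cup Z$.
This is possible because holes are open.
Draw the line $wz$ for every such $w$ and every $z\in Z$.
These at most $hm$ lines miss $Q$ and divide the plane into at most $(hm+1)^2$ open regions.

Let $Q'$ be the nonempty part of $Q$ in one region, and fix $p_0\in Q'$.
Let $\Gamma$ be the union of those segments $\overline{pz}$, with $p\in Q'$ and $z\in Z$, that lie in~$X$.
We claim that every chosen point $w$ lies in the unbounded component $O$ of $\R^2\setminus\Gamma$.
To see this, consider the ray from $w$ pointing away from~$p_0$.
Each segment $\overline{pz}$ lies in the closed half-plane bounded by the line $wz$ and containing~$p_0$.
The ray lies in the complementary open half-plane, except for its endpoint $w\notin X$.
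So the ray misses $\Gamma$, as needed.

Each hole is connected and disjoint from $\Gamma$, and hence it is contained in~$O$.
So is the unbounded component of $\R^2\setminus X$.
Therefore $\R^2\setminus O\subseteq X$.
The set $\R^2\setminus O$ is a finite plane graph with its bounded faces filled in.
Its components are thus compact and simply connected, and there are at most $m$ of them, as each contains a point of~$Z$.
If $p\in Q'$ has a nonempty trace, then it lies in one of these components $Y$, and $\Vis(p,X)\cap Z=\Vis(p,Y)\cap Z$.
By Theorem~\ref{thm:vc}, the points of $Q'$ give at most $1+m(m+1)^{23}\leq(m+1)^{24}$ traces.

The total number of traces is at most $m+(hm+1)^2(m+1)^{24}\leq(h+1)^2(m+1)^{26}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $m:=\lceil1000\,r\log(r+h)\rceil$, so that $2m+1\leq2^{12}(r+h)^2$.
For $p\in X$, let $E_p$ be the closed set of those tuples in $X^m$ that have an entry in $\Vis(p,X)$.
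Let $Q\subseteq X$ be finite.
By Theorem~\ref{thm:sampling} and Lemma~\ref{lem:traces}, a uniformly random tuple lies outside $\bigcap_{p\in Q}E_p$ with probability at most
\[
2(h+1)^2(2m+1)^{26}(r+h)^{-500}\leq2^{313}(r+h)^{-446}\leq\frac12.
\]
Since $X^m$ has a countable base, $\bigcap_{p\in X}E_p$ is the intersection of countably many of the sets~$E_p$.
Its probability is therefore at least $\frac12$, and each of its tuples guards~$X$.
\end{proof}

\section{Other ranges and open problems}
\label{sec:open}

In terms of the number of vertices, little remains undecided.
A polygon is guarded by its vertices.
For $r_0\leq n\leq r$, Theorem~\ref{thm:lower}, applied with $n$ in place of $r$, thus shows that the largest guard number of a $(1/r)$-good polygon with at most $n$ vertices is $\Theta(n)$.
For $n\geq r\log^2r$, it is $\Theta(r\log n)$ by Corollary~\ref{cor:tight}.
In between, it is $\Omega(\sqrt{rn})$ and $O(\min\{n,r\log r\})$, and these bounds differ by a factor of $O(\sqrt{\log r})$.

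Our construction spends about $k$ holes on each pit, although a single guard standing in the pit sees all of it.
To go further, one would have to let different pits share their holes.

\begin{problem}
Is $\gn(r,h)=\Omega(\min\{h,r\log h\})$ for all sufficiently large $r$ and all $h\geq r$?
\end{problem}

For $h\leq r$, our results place $\gn(r,h)$ between $\Omega(r)$ and $O(r\log r)$.
These are the same bounds as those given by the comb and by the theorem of Kalai and Matou\v{s}ek for galleries with no holes at all.

\begin{problem}
What is the order of magnitude of $\gn(r,0)$?
Is $\gn(r,h)=O(\gn(r,0))$ for all $h\leq r$?
\end{problem}

\end{document}
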